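\documentclass[aps,twocolumn,nolongbibliography]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\newcommand{\me}{\mathsf{e}}
\newcommand{\g}{\mathfrak{g}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Universal quantum dynamics on event graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Erickson recently proposed a four-state XY Hamiltonian on the line graph of a directed event network as the basis of a quantum graph transformer for anomaly detection, without determining what it can represent. We prove that this Hamiltonian is universal up to graph symmetry. Given any finite family of connected participant graphs, of arbitrary degree and with repeated events allowed, one sequence of shared heads implements exactly any prescribed automorphism-invariant unitaries on their nominal sectors. No node identifiers, ancillas, or extra local states are used. Every isomorphism-invariant anomaly score on the family is therefore attained exactly. With $O(mn)$ generic heads, the score of one event determines a connected graph with $m$ events and $n$ participants up to isomorphism. On graphs of bounded degree and unbounded size, the scores that Hamiltonian heads approximate uniformly are precisely the quasi-local functions. This last result requires removing the trace-normalized spectral attention, which we show suppresses the dynamics exponentially in the number of events. The proofs use nested commutators to run a depth-first search in which a string of anomalous isospins serves as the stack.
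\end{abstract}

\maketitle

\section{Introduction\label{sec:introduction}}

A learning model on graphs shares its parameters among all nodes, so that its predictions do not depend on how the nodes are numbered. Sharing can also hide real structure. Message passing is no stronger than the first Weisfeiler-Leman (WL) test \cite{Xu2019,Morris2019}, and every fixed level of the WL hierarchy confuses some nonisomorphic graphs \cite{Cai1992}. Random node features remove this limitation \cite{Sato2021,Abboud2021} and can give guarantees independent of graph size \cite{Sato2021,Nerem2026}, with a network width chosen to suit the task.

Several guarantees are known for quantum models. Mernyei, Meichanetzidis, and Ceylan proved that equivariant quantum circuits, followed by a classical readout, represent any function on graphs of bounded size with small error probability \cite{Mernyei2022}. Their local registers hold random identifiers and so grow with the graph. Raj \emph{et al.} constructed circuits that match the set-based WL tests of orders two to four \cite{Raj2026}. Djellabi and Henry separated nonisomorphic graphs by Ising dynamics, starting from a random state in a subspace that depends on the graph \cite{Djellabi2026}. Circuits of the quantum approximate optimization algorithm have also been studied as isomorphism tests \cite{Szegedy2019,Beasley2026}. In physics, parameter sharing is called global control. Globally controlled chains are universal once their reflection symmetry is broken \cite{Hu2025}, but on general qubit graphs hidden symmetries can obstruct universality even when there are no automorphisms \cite{Gargiulo2026}.

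Erickson's framework \cite{Erickson2026} places the quantum degrees of freedom on the edges of a directed participant graph, which represent events. Each event has two anomalous states, forming a Schwinger isospin, and two nominal states. Events with a common participant interact by XY exchange with a U(1) link phase. Reference~\cite{Erickson2026} builds a graph transformer from this Hamiltonian but proves no result on its expressive power. With only four states per event and one kind of interaction, none of the guarantees above applies to it.

Here we show that graph symmetry is the only restriction on the unitaries that this model can implement on the nominal sector of a connected graph (Theorem~\ref{thm:exact}). In contrast to Ref.~\cite{Mernyei2022}, the local dimension is fixed, the result is exact, and it concerns unitaries as well as output functions. We also characterize the scores that can be approximated on bounded-degree graphs of all sizes at once (Theorem~\ref{thm:uniform}). Three established ideas enter the proof: a mobile pointer, from globally controlled computation \cite{Lloyd1993,Benjamin2000,Kay2008}; depth-first search \cite{Tarjan1972}; and the passage from homomorphisms to embeddings \cite{Lovasz1967}, used along the branches of a tree as in Ref.~\cite{Grohe2020}. The new step is to carry out the whole search inside one nested commutator, with its stack stored on the events themselves.

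\section{Theory\label{sec:theory}}

\subsection{The Event-Graph Hamiltonian\label{subsec:model}}

A participant graph $G(V,E)$ is a finite, nonempty, directed multigraph without loops or isolated nodes. An event $\ell\in E$ has a source $s(\ell)$, a destination $d(\ell)$, and a record $x_\ell$ from a finite alphabet. The records may all be equal. We write $\mu,\nu\in\{s,d\}$ for the ends of an event and $\bar\mu$ for the end opposite to $\mu$. Paths and connectedness ignore direction. Two events are adjacent in the event graph when they share a participant.

A homomorphism maps participants to participants and events to events, preserving sources, destinations, and records. It is an embedding if both maps are injective and an isomorphism if both are bijective. The automorphism group $\Aut(G)$ permutes the factors of
\begin{equation}
\mathcal H_G=\bigotimes_{\ell\in E}\operatorname{span}\{\ket{w}_\ell,\ket{u}_\ell,\ket{b}_\ell,\ket{f}_\ell\}.
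\end{equation}
As in Ref.~\cite{Erickson2026}, the events are independent tensor factors. The wind and unwind states $w,u$ are anomalous, and the background and foreground states $b,f$ are nominal. The \emph{nominal sector}, with projector $\Pi$, is the subspace in which every event is nominal. It holds one qubit per event.

Let $\me_{\alpha\gamma}=\ket{\alpha}\bra{\gamma}$, $\sigma^+=\me_{wu}$, $\sigma^-=\me_{uw}$, and $\sigma^z=\me_{ww}-\me_{uu}$. For $4\times4$ matrices $B$ and $C$, define
\begin{gather}
T_x[B]=\sum_{\ell:\,x_\ell=x}B_\ell,\qquad T[B]=\sum_xT_x[B],\\
K^{\mu\nu}[B\otimes C]=\sum_{\ell\ne\ell':\ \mu(\ell)=\nu(\ell')}B_\ell C_{\ell'},
\end{gather}
and extend $K^{\mu\nu}$ linearly. We take the full Hamiltonian of Ref.~\cite{Erickson2026} with the shared parameterization
\begin{equation}\label{eq:H}
H(\theta)=-4\sum_{\mu,\nu}J^{\mu\nu}K^{\mu\nu}[\sigma^+\otimes\sigma^-]+\sum_xT_x[D_x],
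\end{equation}
where
\begin{multline}
D_x=-h_x\sigma^z+\epsilon_{b,x}\me_{bb}+\epsilon_{f,x}\me_{ff}\\
+\sum_{\alpha=w,u}\ \sum_{\gamma=b,f}\left(g_{\alpha\gamma,x}\me_{\alpha\gamma}+\text{h.c.}\right).
\end{multline}
Here $J$ is a Hermitian $2\times2$ matrix, and $\theta=(J,h,\epsilon,g)$ ranges over a real vector space. The exchange between two events depends only on which of their ends meet. The entries $J^{ss}$ and $J^{dd}$ act on non-path-like links, and $J^{ds}=(J^{sd})^*$ acts on path-like links and carries the U(1) phase.

With $\hbar=1$, a \emph{bare head} is a propagator $e^{-iHt}$. An \emph{attention head}, as defined in Ref.~\cite{Erickson2026}, is
\begin{equation}\label{eq:attention}
e^{-iAHAt},\qquad A=\frac{e^{\beta H}}{\Tr e^{\beta H}},
\end{equation}
with $\beta$ a fixed real number. Each head has its own $\theta$ and real interval $t$, and these are the same for all graphs. A finite sequence of heads gives a unitary $U_G$ and anomaly scores
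\begin{equation}\label{eq:score}
p(G,\ell)=\bra{\Omega}U_G^\dagger P_\ell U_G\ket{\Omega},\qquad P=\me_{ww}+\me_{uu}.
\end{equation}
The initial state is $\ket\Omega=\ket{b\cdots b}$, which carries no information about the links or records of the graph.

\subsection{The Relationship Between Commutators and Products\label{subsec:commutators}}

We regard $H(\theta)$ as a family of operators indexed by $G$, and let $\g$ be the complex Lie algebra generated by these families. An element of $\g$ is thus one commutator expression evaluated on every graph. It has \emph{order} at most $r$ if it is a linear combination of nested commutators of at most $r$ Hamiltonians. The algebra is closed under adjoints, and on each $G$ its elements commute with $\Aut(G)$.

\begin{lemma}\label{lem:twobody}
The algebra $\g$ contains $T_x[B]$ for every $B$, and $K^{\mu\nu}[B\otimes C]$ for all traceless $B$ and $C$. Their orders are bounded by an absolute constant.
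\end{lemma}

\begin{proof}
The complex span of the Hamiltonians contains $K^{\mu\nu}[\sigma^+\otimes\sigma^-]$, $T_x[\me_{bb}]$, and $T_x[B]$ for each matrix unit $B$ between a nominal and an anomalous state. These matrix units generate $\mathfrak{sl}_4$, and $[T_x[B],T_x[C]]=T_x[[B,C]]$. This gives the first claim.

Fix $\mu,\nu$, and let $\mathcal R$ be the space of tensors that $K^{\mu\nu}$ maps into $\g$. Commuting with $T[D]$ shows that $\mathcal R$ is invariant under the linear map
\begin{equation}\label{eq:action}
B\otimes C\mapsto[D,B]\otimes C+B\otimes[D,C]
\end{equation}
for every $D$. Order the basis as $w,b,f,u$. Strictly upper triangular matrices commute with $\sigma^+$, and by repeated commutation they generate all of $\mathfrak{sl}_4$ from the lowest-weight vector $\sigma^-$. Hence $\sigma^+\otimes\mathfrak{sl}_4\subseteq\mathcal R$. By (\ref{eq:action}), the traceless $B$ with $B\otimes\mathfrak{sl}_4\subseteq\mathcal R$ form an ideal. It is nonzero, so it is all of $\mathfrak{sl}_4$. These calculations take place in spaces of fixed dimension, which bounds the orders.
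\end{proof}

A Lie algebra need not contain products of its elements. On the nominal sector, however, many products are available.

\begin{lemma}\label{lem:product}
If $Y_0,\dots,Y_r\in\g$ and $Y_i\Pi=0$ for all $i\ge1$, then
\begin{equation}\label{eq:product}
[Y_r,[\dots,[Y_1,Y_0]\dots]]\,\Pi=Y_r\cdots Y_1Y_0\,\Pi .
\end{equation}
\end{lemma}

\begin{proof}
For any $Y$ and $i\ge1$, we have $[Y_i,Y]\Pi=Y_iY\Pi$. Apply this identity $r$ times.
\end{proof}

We will take $Y_0=T_x[\me_{w\gamma}]$ with $\gamma\in\{b,f\}$, and call it a \emph{seed}. It creates a single wind event, the \emph{pointer}. The later factors will be record tests $T_x[\me_{ww}]$, erasers $T_x[\me_{\alpha w}]$ with $\alpha\in\{b,f\}$, and the operators
\begin{gather}
M^{\mu\nu}_{\alpha\gamma}=K^{\mu\nu}[\me_{\alpha w}\otimes\me_{w\gamma}],\qquad\alpha,\gamma\in\{u,b,f\},\\
Z=\frac12\sum_{\mu,\nu}K^{\mu\nu}[\sigma^z\otimes\sigma^z].
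\end{gather}
All of these factors lie in $\g$ and annihilate the nominal sector.

The hop $M^{\mu\nu}_{\alpha\gamma}$ moves the pointer out through the $\mu$ end of its event, leaving that event in state $\alpha$. The pointer enters an event in state $\gamma$ through its $\nu$ end, and all such choices are summed. The Ising energy $Z$ is the sum of $\sigma^z_\ell\sigma^z_{\ell'}$ over all \emph{contacts}, a contact being a participant together with an unordered pair of anomalous events that meet there. By linearity, polynomials in $Z$ may also be used as factors. When $Z$ is known to take one of three values, a quadratic polynomial keeps the terms with a chosen value and deletes the rest. We call this \emph{selecting} that value.

\subsection{The Anomalous String\label{subsec:string}}

A \emph{pattern} is a connected participant graph $F$ with a matrix $C_a$ on $\operatorname{span}\{\ket b,\ket f\}$ for each event $a$. On the nominal sector of $G$ it defines the operator
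\begin{equation}\label{eq:pattern}
O_F=\sum_{\varphi:F\hookrightarrow G}\ \prod_{a\in E(F)}(C_a)_{\varphi(a)},
\end{equation}
where the sum is over embeddings.

\begin{proposition}\label{prop:pattern}
For every pattern $F$ with $m$ events and $n$ participants, there is $Y_F\in\g$ of order $O(mn)$ that, on every graph $G$, commutes with $\Pi$ and equals $O_F$ on the nominal sector. Moreover, $Y_F$ lies in the ideal of $\g$ generated by the seeds.
\end{proposition}

\begin{proof}
A \emph{string} of length $k\ge1$ with directions $\mu_1,\dots,\mu_k$ is a basis state of the following form. Its anomalous events $\ell_1,\dots,\ell_k$ make a path through distinct participants $j_0,\dots,j_k$, with
\begin{equation}
\bar\mu_i(\ell_i)=j_{i-1},\qquad\mu_i(\ell_i)=j_i .
\end{equation}
The event $\ell_k$ is the pointer, and $\ell_1,\dots,\ell_{k-1}$ are in state $u$. The state and the directions determine all $\ell_i$ and $j_i$. We define three operations on strings and then combine them. Every term they produce has coefficient one.

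\emph{Extension.} Given a direction $\mu_{k+1}$, a record $x$, and $\gamma\in\{b,f\}$, apply
\begin{equation}
T_x[\me_{ww}]\,M^{\mu_k\bar\mu_{k+1}}_{u\gamma}.
\end{equation}
The result is a sum over the events $\ell_{k+1}$ that were in state $\gamma$, have record $x$, and satisfy $\bar\mu_{k+1}(\ell_{k+1})=j_k$. In each term $\ell_{k+1}$ is the pointer and $\ell_1,\dots,\ell_k$ are in state $u$. The far end $j'=\mu_{k+1}(\ell_{k+1})$ differs from $j_k$, since there are no loops. The $k-1$ contacts along the old path each contribute $+1$ to $Z$, and each contact of the pointer contributes $-1$. Hence
\begin{equation}\label{eq:cases}
Z=\begin{cases}
k-2, & j'\notin\{j_0,\dots,j_k\},\\
k-3, & j'=j_0,\\
k-4, & j'\in\{j_1,\dots,j_{k-1}\}.
\end{cases}
\end{equation}
Any one of these cases can be selected. The first gives strings of length $k+1$.

\emph{Inspection.} In the third case we can further select $j'=j_i$ for a prescribed $i$ with $1\le i\le k-1$. There are $k+2$ contacts in all. First move the pointer to $\ell_k$ with $M^{\bar\mu_{k+1}\mu_k}_{uu}$. Now suppose that the pointer is on $\ell_q$, where $i<q\le k$, and that all surviving terms have $j'\in\{j_1,\dots,j_{q-1}\}$. The pointer has three contacts if $j'=j_{q-1}$, and two otherwise, so that
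\begin{equation}
Z=\begin{cases}
k-4, & j'=j_{q-1},\\
k-2, & j'\ne j_{q-1}.
\end{cases}
\end{equation}
If $q>i+1$, select $k-2$, move the pointer to $\ell_{q-1}$ with $M^{\bar\mu_q\mu_{q-1}}_{uu}$, and repeat. If $q=i+1$, select $k-4$. Finally, return the pointer to $\ell_{k+1}$ by applying $M^{\mu_q\bar\mu_{q+1}}_{uu}$ for $q=i+1,\dots,k$. Exactly two anomalous events meet at each participant crossed, so every hop has one outcome. The net effect of these $O(k)$ factors is to keep the terms with $j'=j_i$ unchanged and delete the others.

\emph{Retraction.} In all three cases of (\ref{eq:cases}), $\ell_k$ is the only unwind event at $j_k$. For $\alpha\in\{b,f\}$, the hop $M^{\bar\mu_{k+1}\mu_k}_{\alpha u}$ therefore leaves $\ell_{k+1}$ in state $\alpha$ and restores a string on $\ell_1,\dots,\ell_k$.

\emph{Search.} By multilinearity we may assume $C_a=\me_{\alpha_a\gamma_a}$. Root $F$ at a participant whose removal leaves it connected, such as a leaf of a spanning tree, and take a depth-first search tree from this root, ignoring directions. The root has exactly one child, and each event outside the tree joins a participant to one of its ancestors \cite{Tarjan1972}. Whenever an event $a$ of $F$ is processed below, we use its direction, its record, and the states $\gamma_a$ and $\alpha_a$.

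Apply the seed for the tree event at the root. Then visit the child of the root, and finish with the eraser for that first event. A visit to a participant $v$ consists of two steps.
\begin{enumerate}
\item For each nontree event joining $v$ to an ancestor, of depth $i$ say, extend, select $j'=j_i$, and retract.
\item For each tree event joining $v$ to a child, extend, select the first case of (\ref{eq:cases}), visit the child, and retract.
\end{enumerate}
This prescribes a product $Q_F$ of $O(mn)$ factors, independent of $G$.

Expand $Q_F$ on a nominal basis state. Each term chooses an image $\varphi(a)$ for every event $a$. At the start of the visit to $v$, and after each of its retractions, the string is the image of the tree path from the root to $v$. The possible choices are therefore exactly the homomorphisms $\varphi:F\to G$ such that (i) $\varphi$ is injective on the participants of each tree path from the root, and (ii) no nontree event has the same image as a tree event between its deeper end and the root. Call this set $\Phi$.

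The event $\varphi(a)$ is read in state $\gamma_a$ and later left in state $\alpha_a$. In between it is anomalous, so it cannot be chosen again. On the nominal sector we thus have
\begin{equation}\label{eq:Q}
Q_F=\sum_{\varphi\in\Phi}\ \prod_a(C_a)_{\varphi(a)},
\end{equation}
with factors for later choices standing to the left. Lemma~\ref{lem:product} gives an element of $\g$ with the same action on this sector. It has order $O(mn)$ and lies in the ideal generated by the seeds. Each factor changes the number of anomalous events by a fixed amount, and these amounts sum to zero. The element therefore conserves this number and commutes with $\Pi$.

\emph{Removal of noninjective maps.} Each $\varphi\in\Phi$ factors uniquely into a quotient map $F\to F'$ and an embedding $F'\hookrightarrow G$. Conditions (i) and (ii) depend only on the quotient map. The quotient is connected, and by (i) it has no loops. Assign to each of its events the ordered product of the matrices merged into it. Then (\ref{eq:Q}) reads
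\begin{equation}
Q_F=O_F+\sum_{F'}O_{F'},
\end{equation}
where the sum is over the proper quotients satisfying (i) and (ii). This list does not depend on $G$. Each $F'$ has a smaller total number of events and participants than $F$, so induction on that number completes the proof.
\end{proof}

\subsection{The Reachable Dynamics\label{subsec:reachable}}

Every head commutes with $\Aut(G)$, and its actions on isomorphic graphs agree up to relabeling. The main result is that unitaries on the nominal sector obey no other constraint.

\begin{theorem}\label{thm:exact}
Let $G_1,\dots,G_N$ be pairwise nonisomorphic connected participant graphs. For each $i$, let $W_i$ be a unitary on the nominal sector of $G_i$ that commutes with $\Aut(G_i)$. There is one finite sequence of bare heads such that $U_{G_i}$ acts as $W_i$ on the nominal sector for all $i$. The same holds for attention heads at every $\beta$.
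\end{theorem}

\begin{proof}
Write $W_i=e^{-iB_i}$, with $B_i$ Hermitian and commuting with $\Aut(G_i)$. Order the graphs by nondecreasing number of events. We construct a linear combination $Y$ of the elements $Y_F$ that equals $B_i$ on each nominal sector.

Suppose this has been done for the graphs before $G_i$. On the nominal sector of $G_i$, the residual $R=B_i-Y$ commutes with $\Aut(G_i)$. Expand $R$ as a sum of tensor products of $2\times2$ matrices. Each product is a pattern on the graph $G_i$. The embeddings of $G_i$ into itself are its automorphisms, so the corresponding operators (\ref{eq:pattern}) sum to $|\Aut(G_i)|\,R$ on $G_i$. They vanish on the earlier graphs, since an embedding into a graph with no more events would be an isomorphism. Adding the corresponding $Y_F/|\Aut(G_i)|$ to $Y$ completes the step. At the end, replace $Y$ by $(Y+Y^\dagger)/2$. Then $e^{-iY}$ has the required action.

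We now work on the finite-dimensional space $\bigoplus_i\mathcal H_{G_i}$. For any set of matrices, the finite products of their real one-parameter groups form the connected Lie group whose Lie algebra they generate \cite{Jurdjevic1972}. Since $Y$ is Hermitian, $-iY$ lies in the real Lie algebra generated by the $-iH(\theta)$. Hence $e^{-iY}$ is a finite product of bare heads.

For attention heads it suffices to show that $Y$ lies in the complex Lie algebra $\mathfrak a$ generated by the operators $AHA$. Let $\Lambda$ act as the scalar $16^{-m}$ on a graph with $m$ events. Since $\mathfrak a$ is finite dimensional, it contains
\begin{equation}
\lim_{\delta\to0}\delta^{-1}(AHA)(\delta\theta)=\Lambda H(\theta).
\end{equation}
Because $[\sigma^z,\me_{w\gamma}]=\me_{w\gamma}$ for nominal $\gamma$, repeated commutation with $\Lambda T[\sigma^z]$ gives $\Lambda^rT_x[\me_{w\gamma}]\in\mathfrak a$ for all $r\ge1$. The spectrum of $\Lambda$ is finite and positive. By interpolation, every seed therefore belongs to
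\begin{equation}
\mathfrak i=\{Y'\in\g:\ \chi(\Lambda)Y'\in\mathfrak a\text{ for all functions }\chi\}.
\end{equation}
This space is an ideal of $\g$, since
\begin{equation}
\chi(\Lambda)[H,Y']=[\Lambda H,\Lambda^{-1}\chi(\Lambda)Y'].
\end{equation}
By Proposition~\ref{prop:pattern} it contains every $Y_F$. As $\mathfrak a$ is closed under adjoints, $Y\in\mathfrak a$.
\end{proof}

Intervals of either sign are allowed here. For bare heads the sign can be absorbed into $\theta$. For attention heads on a finite family, recurrence allows a negative interval to be replaced by a positive one with arbitrarily small error.

\section{Discussion\label{sec:discussion}}

We now apply these results to the graph transformer, first on graphs of bounded size and then on graphs of arbitrary size. We use
\begin{equation}
X=\me_{bf}+\me_{fb},\qquad S=T[\me_{wf}+\me_{fw}].
\end{equation}
The on-site rotation $e^{-i\pi S/2}$ exchanges foreground and wind, up to phases. It is a bare head. It is also a product of attention heads on any finite family, because $S$ is a sum of seeds and their adjoints.

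\subsection{The Transformer Readout\label{subsec:readout}}

\begin{corollary}\label{cor:scores}
Let $\tau(G,\ell)\in[0,1]$ be any isomorphism-invariant function on the events of a finite family of connected graphs. With either kind of head, some finite sequence gives $p(G,\ell)=\tau(G,\ell)$ throughout the family.
\end{corollary}

\begin{proof}
Put $\vartheta=\arcsin\sqrt\tau$. Apply Theorem~\ref{thm:exact} to the unitaries $\exp[-i\sum_\ell\vartheta(G,\ell)X_\ell]$, and follow with $e^{-i\pi S/2}$.
\end{proof}

In particular, any invariant binary labeling is read out with certainty from one measurement. Correlated labels are also attainable. Let $q$ be an $\Aut(G)$-invariant probability distribution on subsets $I\subseteq E$, and let $\ket I$ have foreground on $I$ and background elsewhere. Both $\ket\Omega$ and $\sum_I\sqrt{q(I)}\ket I$ are invariant unit vectors, so a unitary commuting with $\Aut(G)$ maps one to the other. After the final rotation, the measured set of anomalous events has distribution $q$.

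Theorem~\ref{thm:exact} gives no bound on the number of heads. If the aim is only to tell events apart, polynomially many suffice and no tuning is needed.

\begin{corollary}\label{cor:separation}
There is an absolute constant $c$ with the following property. For almost every choice of the parameters of $L\ge cmn$ bare heads, and all connected graphs $G,G'$ with at most $m$ events and $n$ participants, $p(G,\ell)=p(G',\ell')$ holds if and only if an isomorphism $G\to G'$ maps $\ell$ to $\ell'$.
\end{corollary}

\begin{proof}
Isomorphic pairs have equal scores. Fix two pairs that are not isomorphic. The proof of Theorem~\ref{thm:exact} gives a Hermitian $Y$ of order $O(mn)$ whose nominal action on $G$ is the sum of $X$ over the automorphism orbit of $\ell$. If $G'$ is not isomorphic to $G$, we take its nominal action on $G'$ to be zero. Since
\begin{equation}
\ad_S^2P_\ell=2(\me_{ww}-\me_{ff})_\ell,\quad
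\ad_X^2\me_{ff}=2(\me_{ff}-\me_{bb}),
\end{equation}
the quantity $\bra\Omega\ad_Y^2\ad_S^2P_\ell\ket\Omega$ equals $4$ for $(G,\ell)$, while its counterpart for $(G',\ell')$ equals $0$.

By the Jacobi identity, $\ad_Y$ is a linear combination of products of $O(mn)$ maps $\ad_H$. Hence some expectation
\begin{equation}
\bra\Omega\ad_{H_1}\cdots\ad_{H_r}P_\ell\ket\Omega,\qquad r\le cmn,
\end{equation}
differs between the two pairs. Up to a factor $i^r$, it is the derivative $\partial_{t_1}\cdots\partial_{t_r}p$ with all intervals set to zero. The difference of the two scores is therefore a nonzero real-analytic function of the parameters, and its zero set has measure zero. Only finitely many pairs need to be considered.
\end{proof}

Undirected graphs are covered by replacing each edge with two opposite events. The model therefore separates graphs that defeat any fixed level of the WL hierarchy \cite{Cai1992}, starting from a fixed product state. Szegedy conjectured a similar separation property for a different model, with qubits on vertices \cite{Szegedy2019}. Corollary~\ref{cor:separation} does not decide that conjecture. Nor does it give an efficient isomorphism test, since the score differences may be very small.

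\subsection{Inference on Graphs of Arbitrary Size\label{subsec:inference}}

A trained model is often applied to graphs larger than those seen in training, so it matters what one sequence of heads can do at all sizes. Let $\mathcal G_\Delta$ be the class of participant graphs in which each participant takes part in at most $\Delta$ events. The ball $\mathcal B_r(G,\ell)$ is the participant graph formed by the events within event-graph distance $r$ of $\ell$, with $\ell$ marked. It has at most $(2\Delta)^r$ events. Call $\tau$ \emph{quasi-local} if for every $\varepsilon>0$ there is an $r$ such that isomorphic balls of radius $r$ give values of $\tau$ within $\varepsilon$ of each other.

We use the Lieb-Robinson bound \cite{Lieb1972} in its finite-range form \cite{Haah2018}. Let $Y$ be a sum of Hermitian terms of diameter at most $R$, with a bound on the total norm of the terms acting on any event. Let $O$ be supported on a set $I$, and let $Y'$ retain the terms supported within distance $r$ of $I$. Then
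\begin{equation}\label{eq:LR}
\|e^{iYt}Oe^{-iYt}-e^{iY't}Oe^{-iY't}\|\le|I|\,\|O\|\frac{(v|t|)^q}{q!}
\end{equation}
for $q=\lfloor r/R\rfloor\ge1$, where $v$ depends only on $\Delta$, $R$, and the norm bound.

\begin{theorem}\label{thm:uniform}
Let $\tau(G,\ell)\in[0,1]$ be defined on the events of all graphs in $\mathcal G_\Delta$. Then $\tau$ is quasi-local if and only if, for every $\varepsilon>0$, one finite sequence of bare heads satisfies
\begin{equation}
\sup_{G\in\mathcal G_\Delta}\max_\ell|p(G,\ell)-\tau(G,\ell)|\le\varepsilon .
\end{equation}
\end{theorem}

\begin{proof}
Fix a sequence of bare heads. Applying (\ref{eq:LR}) once per head shows that the score computed on $\mathcal B_r(G,\ell)$ tends to $p(G,\ell)$ as $r\to\infty$, uniformly in $G$ and $\ell$. Every score is thus quasi-local, and so is every uniform limit of scores.

Conversely, approximate $\tau$ within $\varepsilon/2$ by a function $\tau_r\in[0,1]$ of the ball of radius $r$, and put $\vartheta=\arcsin\sqrt{\tau_r}$. There are finitely many types $F$ of such balls. Let $c_F(G,\ell)$ count the embeddings of $F$ into $G$ that send the marked event to $\ell$. Each such embedding lands in $\mathcal B_r(G,\ell)$, so $c_F$ is a function of the ball. When the types are ordered by number of events, the matrix $c_F(F')$ is triangular with positive diagonal. Hence $\vartheta$ is a real linear combination of the $c_F$.

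Make $F$ a pattern by placing $X$ on its marked event and the identity on the others. Then $O_F=\sum_\ell c_F(G,\ell)X_\ell$. Proposition~\ref{prop:pattern} gives one Hermitian $Y\in\g$ that commutes with $\Pi$ and satisfies
\begin{equation}
Y\Pi=\sum_\ell\vartheta(G,\ell)X_\ell\,\Pi
\end{equation}
for every $G\in\mathcal G_\Delta$. The propagator $e^{-i\pi S/2}e^{-iY}$ has score exactly $\tau_r$. By Lemma~\ref{lem:trotter} of Appendix~\ref{app:product}, $e^{-iY}$ can be replaced by a sequence of bare heads, independent of $G$, at a cost of at most $\varepsilon/2$ in every score.
\end{proof}

For example, one fixed sequence of heads flags the events lying on a directed cycle of a prescribed length, with error probability at most $\varepsilon$ per event, in networks of any size in $\mathcal G_\Delta$. The local dimension remains four whatever the cycle length, $\Delta$, or $\varepsilon$. The first half of the proof also gives a classical algorithm. For fixed heads, $\Delta$, and accuracy, all scores can be computed in time linear in the number of events by simulating one ball per event, although the constant may be very large.

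\subsection{Attention on Large Graphs\label{subsec:attention}}

Theorem~\ref{thm:exact} holds for both kinds of head. Theorem~\ref{thm:uniform} fails for attention heads.

\begin{proposition}\label{prop:collapse}
Fix $\theta$, $\beta$, and $\Delta$. There are $\kappa,q>0$ such that every $G\in\mathcal G_\Delta$ with $m$ events satisfies
\begin{equation}
\|AHA\|\le\kappa m\,e^{-4qm}.
\end{equation}
\end{proposition}

\begin{proof}
The Hamiltonian is a sum of one-event and two-event terms whose norms total at most $\kappa m$, for some $\kappa$ independent of $G$. Let $\lambda$ be the largest eigenvalue of $\beta H$. Starting from a corresponding eigenstate, replace each event independently, with probability $q$, by the maximally mixed state. Call the result $\rho$. The expectation of each term changes by at most $4q$ times its norm, so $\Tr(\rho\beta H)\ge\lambda-4q|\beta|\kappa m$.

The minimum output entropy of depolarizing channels is additive \cite{King2003}. The entropy of $\rho$ is therefore at least $m$ times that of the distribution $(1-3q/4,q/4,q/4,q/4)$, and hence at least $(3qm/4)\ln(4/q)$. The Gibbs variational principle gives
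\begin{equation}
\ln\Tr e^{\beta H}\ge\lambda+qm\left[\frac34\ln\frac4q-4|\beta|\kappa\right].
\end{equation}
Choose $q\in(0,1)$ so that the bracket equals $2$. Then $\|A\|=e^\lambda/\Tr e^{\beta H}\le e^{-2qm}$, and the claim follows.
\end{proof}

Any fixed sequence of attention heads thus tends to the identity in norm as $m\to\infty$. Whatever the initial state, its scores on a large graph are almost unchanged by the transformer. Bare heads avoid this collapse while retaining the universality of Theorem~\ref{thm:exact}.

\subsection{The Link Phase and the Factorized Approximation\label{subsec:limits}}

Two natural simplifications of (\ref{eq:H}) would destroy universality. If $J$ is real in every head, the Hamiltonian of $1\to2\to3$ with equal records commutes with the exchange of its two events. They then receive equal scores although no automorphism relates them, so the link phase is necessary. If $J^{ss}=J^{dd}$ in every head, the graphs $2\leftarrow1\to3$ and $2\to1\leftarrow3$ with equal records have the same Hamiltonians. The two kinds of non-path-like link must therefore be distinguished.

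Correlations between events are also necessary. For practical use, Ref.~\cite{Erickson2026} suggests keeping only one density operator per event. Consider any shared deterministic rule that updates it from the event's own record and state and from the multiset of records, states, and link types of its neighbors. On directed cycles of length at least three with equal records, all events start alike and receive the same inputs at every step. No such rule distinguishes a cycle of length three from one of length four, an instance of the usual limitation of message passing \cite{Xu2019,Morris2019}. By Corollary~\ref{cor:scores}, the full dynamics can assign score one to the first cycle and zero to the second.

\section{Conclusion\label{sec:conclusion}}

We have shown that the four-state event Hamiltonian, with shared parameters, implements every automorphism-invariant unitary on the nominal sector of every connected participant graph, and does so simultaneously on any finite family. Placing the degrees of freedom on events makes the construction possible: unwind states mark a path, one wind state moves along it, and the nominal states hold the data. Since the resulting commutator identities do not depend on the graph, they also determine which scores bare heads can approximate on bounded-degree networks of all sizes.

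These results concern what the model can represent. They do not show that training finds the required parameters, and we have not bounded the number of heads in Theorems~\ref{thm:exact} and~\ref{thm:uniform}. Useful bounds for particular anomaly patterns remain to be found, as does a description of the reachable unitaries on the full four-state space.

\appendix

\section{Product Formulas Uniform in Graph Size\label{app:product}}

Operator-norm errors in the standard sum and commutator product formulas grow with the graph. Theorem~\ref{thm:uniform} needs the following local version.

\begin{lemma}\label{lem:trotter}
For every Hermitian $Y\in\g$, every $\Delta$, and every $\varepsilon>0$, there is a sequence of bare heads such that
\begin{equation}
\|U_G^\dagger OU_G-e^{iY}Oe^{-iY}\|\le\varepsilon\|O\|
\end{equation}
for all $G\in\mathcal G_\Delta$ and all single-event operators $O$.
\end{lemma}

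\begin{proof}
On $\mathcal G_\Delta$, each element of $\g$ is a sum of terms of bounded range, with bounded total norm at each event. This holds for $H(\theta)$ and is preserved by linear combinations and commutators. Thus (\ref{eq:LR}) applies to each Hermitian $Y\in\g$. Write $\mathcal L_Y=i[Y,\cdot\,]$.

Call a set of triples $(G,\ell,O)$ \emph{tame} if each $O$ has a decomposition $O=\sum_{r\ge0}O_r$, with $O_r$ supported in $\mathcal B_r(G,\ell)$ and
\begin{equation}
\|O_r\|\le C_\xi e^{-\xi r}\quad\text{for every }\xi>0,
\end{equation}
where the constants $C_\xi$ are common to the set. The single-event operators of norm at most one form a tame set.

The operator $\mathcal L_YO_r$ is supported in $\mathcal B_{r+R}$ and has norm at most a constant times $(2\Delta)^r\|O_r\|$. Hence $\mathcal L_Y$ maps tame sets to tame sets. Next, apply (\ref{eq:LR}) at successive radii and take differences. This writes $e^{t\mathcal L_Y}O_r$ as a sum over $k\ge0$ of operators supported in $\mathcal B_{r+k}$, with norms at most $C'_\xi(2\Delta)^r\|O_r\|e^{-\xi k}$ for every $\xi$. So $e^{t\mathcal L_Y}$ also preserves tameness, jointly for all $t$ in a bounded interval.

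Call a family $\mathcal U$ of unitary conjugations \emph{attainable} if, on each tame set, it is a uniform limit of conjugations by sequences of bare heads. A limit of attainable families that is uniform on each tame set is attainable. If $\mathcal U$ and $\mathcal V$ are attainable and $\mathcal V$ preserves tameness, then $\mathcal{UV}$ is attainable. Indeed, approximants $\mathcal U'$ and $\mathcal V'$ are isometries, so
\begin{equation}
\|(\mathcal U'\mathcal V'-\mathcal{UV})O\|\le\|(\mathcal V'-\mathcal V)O\|+\|(\mathcal U'-\mathcal U)\mathcal VO\|.
\end{equation}

Let $\mathcal Y$ be the set of Hermitian $Y\in\g$ for which $e^{t\mathcal L_Y}$ is attainable for all real $t$. It contains every $H(\theta)$ and is closed under real multiples. Take $Y_1,Y_2\in\mathcal Y$, with generators $\mathcal L_1,\mathcal L_2$. Taylor's theorem gives, as $\delta\to0^+$,
\begin{equation}
e^{\delta\mathcal L_1}e^{\delta\mathcal L_2}=e^{\delta(\mathcal L_1+\mathcal L_2)}+O(\delta^2)
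\end{equation}
and
\begin{multline}
e^{\sqrt\delta\mathcal L_1}e^{\sqrt\delta\mathcal L_2}e^{-\sqrt\delta\mathcal L_1}e^{-\sqrt\delta\mathcal L_2}\\
=e^{\delta[\mathcal L_1,\mathcal L_2]}+O(\delta^{3/2}).
\end{multline}
The remainders are uniform on each tame set, because the derivatives that bound them are finite sums of products of maps that preserve tameness.

In either formula, denote the left side by $\mathcal W$ and the exponential on the right by $e^{\delta\mathcal L}$. For $t>0$ and $\delta=t/k$,
\begin{equation}
\mathcal W^k-e^{t\mathcal L}=\sum_{j=0}^{k-1}\mathcal W^j\left(\mathcal W-e^{\delta\mathcal L}\right)e^{(k-1-j)\delta\mathcal L}.
\end{equation}
The images of a tame set under $e^{t'\mathcal L}$, $0\le t'\le t$, together form one tame set, and $\mathcal W$ is an isometry. The sum is therefore $O(k^{-1/2})$ uniformly on each tame set. Since $\mathcal W^k$ is attainable, so is $e^{t\mathcal L}$. Negative $t$ is handled by negating $Y_1$ and $Y_2$ in the first formula and exchanging them in the second.

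Thus $\mathcal Y$ contains $Y_1+Y_2$ and $i[Y_1,Y_2]$, and so it contains every Hermitian element of $\g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Xu2019} K. Xu, W. Hu, J. Leskovec, and S. Jegelka, How powerful are graph neural networks?, in \emph{Proc. ICLR} (2019).

\bibitem{Morris2019} C. Morris \emph{et al.}, Weisfeiler and Leman go neural: Higher-order graph neural networks, in \emph{Proc. AAAI} (2019).

\bibitem{Cai1992} J.-Y. Cai, M. F\"urer, and N. Immerman, Combinatorica \textbf{12}, 389 (1992).

\bibitem{Sato2021} R. Sato, M. Yamada, and H. Kashima, Random features strengthen graph neural networks, in \emph{Proc. SDM} (2021).

\bibitem{Abboud2021} R. Abboud, \.I. \.I. Ceylan, M. Grohe, and T. Lukasiewicz, The surprising power of graph neural networks with random node initialization, in \emph{Proc. IJCAI} (2021).

\bibitem{Nerem2026} R. R. Nerem, M. Black, A. Vasileiou, C. Morris, and Y. Wang, The expressive power of random-feature MPNNs across graph sizes, arXiv:2610.12809.

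\bibitem{Mernyei2022} P. Mernyei, K. Meichanetzidis, and \.I. \.I. Ceylan, Equivariant quantum graph circuits, in \emph{Proc. ICML} (2022), arXiv:2112.05261.

\bibitem{Raj2026} S. Raj, B. Coyle, L. Monbroussou, A. J. Ferreira-Martins, R. M. S. Farias, and E. Kashefi, Scalable message-passing quantum graph neural networks in the Weisfeiler-Leman hierarchy, arXiv:2606.26873.

\bibitem{Djellabi2026} M. Djellabi and L.-P. Henry, On the expressive power of the transverse-field Ising model for graph learning, arXiv:2608.17750.

\bibitem{Szegedy2019} M. Szegedy, What do QAOA energies reveal about graphs?, arXiv:1912.12277.

\bibitem{Beasley2026} S. Beasley and A. Montanaro, Testing graph isomorphism using simple quantum circuits, arXiv:2610.19962.

\bibitem{Hu2025} H.-Y. Hu \emph{et al.}, Universal dynamics with globally controlled analog quantum simulators, arXiv:2508.19075.

\bibitem{Gargiulo2026} R. Gargiulo, R. Menta, V. Giovannetti, and R. Zeier, Obstructions to universality in globally controlled qubit graphs, arXiv:2604.18699.

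\bibitem{Erickson2026} R. P. Erickson, Quantum framework for event graphs, arXiv:2608.06058.

\bibitem{Lloyd1993} S. Lloyd, Science \textbf{261}, 1569 (1993).

\bibitem{Benjamin2000} S. C. Benjamin, Phys. Rev. A \textbf{61}, 020301(R) (2000).

\bibitem{Kay2008} A. Kay, The computational power of symmetric Hamiltonians, arXiv:0801.3228.

\bibitem{Tarjan1972} R. Tarjan, SIAM J. Comput. \textbf{1}, 146 (1972).

\bibitem{Lovasz1967} L. Lov\'asz, Acta Math. Acad. Sci. Hungar. \textbf{18}, 321 (1967).

\bibitem{Grohe2020} M. Grohe, Counting bounded tree depth homomorphisms, in \emph{Proc. LICS} (2020).

\bibitem{Jurdjevic1972} V. Jurdjevic and H. J. Sussmann, J. Differ. Equ. \textbf{12}, 313 (1972).

\bibitem{Lieb1972} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).

\bibitem{Haah2018} J. Haah, M. B. Hastings, R. Kothari, and G. H. Low, Quantum algorithm for simulating real time evolution of lattice Hamiltonians, in \emph{Proc. FOCS} (2018), arXiv:1801.03922.

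\bibitem{King2003} C. King, IEEE Trans. Inf. Theory \textbf{49}, 221 (2003).

\end{thebibliography}

\end{document}
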